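\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{proposition}[theo]{Proposition}
\newtheorem{corollary}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\newtheorem{problem}[theo]{Pad\'e Problem}
\newtheorem{remark}[theo]{Remark}
\renewcommand{\d}{\mathrm d}
\newcommand{\im}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\un}{\underline}
\newcommand{\Len}{\mathcal L}

\begin{document}

\title[Roots of generalized Vorob'ev-Yablonski polynomials]{The Limiting Region and Density of the Roots of Generalized Vorob'ev-Yablonski Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

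\begin{abstract}
Balogh, Bertola and Bothner confined the rescaled roots of the higher Vorob'ev-Yablonski polynomials asymptotically to a compact region $P_N$, bounded by unidentified branches of an explicit curve. We determine $P_N$ for every member $N$ of the second Painlev\'e hierarchy: it is a star-shaped Jordan region bounded by $4N+2$ explicit analytic arcs. We prove that the roots fill this region and that they have a continuous limiting density, which we compute. The last two results hold for arbitrary complex values of the rescaled parameters of the hierarchy.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

Fix $N\in\Z_{\geq1}$ and write $m=2N+1$ throughout. The Lenard differential polynomials are defined by
\begin{equation}\label{lenard}
\pa_x\Len_{k+1}[u]=\big(\pa_x^3+4u\pa_x+2u_x\big)\Len_k[u],\qquad \Len_0[u]=\tfrac12,\qquad \Len_{k+1}[0]=0,
\end{equation}
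and the $N$-th equation of the Painlev\'e II hierarchy, with parameters $\un t=(t_3,t_5,\ldots,t_{2N-1})\in\C^{N-1}$, reads
\[
(\pa_x+2w)\Big(\Len_N[w_x-w^2]-\sum_{k=1}^{N-1}(2k+1)t_{2k+1}\Len_k[w_x-w^2]\Big)=xw+n .
\]
For $n\in\Z_{\ge1}$ its rational solution is $w=\pa_x\ln(\mathcal Q^{[N]}_{n-1}/\mathcal Q^{[N]}_n)$, where $\mathcal Q_n^{[N]}(x;\un t)$ is the generalized Vorob'ev-Yablonski polynomial \cite{CM,DK}. It is monic of degree $\frac12n(n+1)$ and, by \cite[Theorem 1.2]{BBB},
\begin{equation}\label{schur}
\mathcal Q_n^{[N]}(x;\un t)=\prod_{k=1}^n\frac{(2k)!}{2^kk!}\;s_{\delta_n}\big(x,0,2^2t_3,0,\ldots,2^{2N}t_{m},0,0,\ldots\big),\qquad t_m=-\frac1m .
\end{equation}
Here $s_{\delta_n}(T_1,T_2,\ldots)=\det[h_{n+1-2j+k}]_{j,k=1}^n$ is the Schur polynomial of the staircase partition, with $\sum_kh_k\lambda^k=\exp\sum_jT_j\lambda^j$ and $h_k=0$ for $k<0$. The reader may take \eqref{schur} as the definition. We study the root sets
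\begin{equation}\label{qn}
\mathfrak R_n^{[N]}(\un t)=\{x\in\C:\ q_n(x)=0\},\qquad
q_n(x)=\mathcal Q_n^{[N]}\Big(n^{\frac{2N}m}x;\ n^{\frac{2N-2}m}t_3,\ldots,n^{\frac2m}t_{2N-1}\Big),
\end{equation}
as $n\to\infty$. For $\un t=0$ one speaks of {\it higher} Vorob'ev-Yablonski polynomials.

Clarkson and Mansfield \cite{CM} found numerically that these roots form regular polygonal patterns. For $N=1$ the limiting curvilinear triangle and the density of roots in it were obtained by Buckingham and Miller \cite{BM1,BM2}, and a second approach is due to Bertola and Bothner \cite{BB}. For $N\ge2$ the best large degree result known to us is that of Balogh, Bertola and Bothner \cite[Theorems 1.5 and 1.7]{BBB}. For $\un t=0$ it places the roots in any neighborhood of a compact set $P_N$, whose boundary is contained in an explicit union of analytic arcs $\mathfrak Z_N$. That paper leaves open which arcs of $\mathfrak Z_N$ form the boundary and whether there are $4N+2$ of them. It does not prove that $P_N$ is simply connected or that the roots fill it, and it checks only for $N=2,3$ that the expected vertices lie on $\pa P_N$. (For the opposite regime, in which $n$ is small compared with $N$, see \cite{WZ}.) We settle these questions for all $N$.

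\subsection{The limiting distribution of the roots}
Put
\[
\vartheta(\lambda)=\vartheta(\lambda;x)=x\lambda+t_3\lambda^3+\ldots+t_{2N-1}\lambda^{2N-1}-\frac{\lambda^m}m .
\]

\begin{definition}\label{def:adm}
A rational function
\begin{equation}\label{V}
V(\lambda)=\frac14\vartheta'(\lambda)^2+\sum_{k=0}^{N-1}b_k\lambda^{2k}+\frac1{\lambda^2},\qquad b_k\in\C,
\end{equation}
is called admissible if there is a bounded Jordan domain $D=-D$, containing the origin and no zero of $V$, whose boundary consists of finitely many arcs on which $\Re(\sqrt V\,\d\lambda)=0$ and passes through all zeros of $V$ of odd order.
\end{definition}

\begin{proposition}\label{prop:V}
For all $x$ and $\un t$ there is exactly one admissible function $V=V(\lambda;x)$, and it depends continuously on $x$.
\end{proposition}

The function $\lambda^2V$ is a polynomial of degree $2N+1$ in $\zeta=\lambda^2$. Let $S(\zeta;x)$ be the monic polynomial with simple roots at its zeros of odd order, and define $g(x)\in\{0,\ldots,N\}$ by $\deg S=2g(x)+1$. With $\d A$ the area measure, set $\varrho(x)=0$ if $g(x)=0$ and otherwise
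\begin{equation}\label{rho}
\frac1{\varrho(x)}=\min\left\{\int_\C\frac{|T(\zeta)|^2}{|S(\zeta;x)|}\,\d A(\zeta):\ \ T\ \text{a monic polynomial of degree}\ g(x)-1\right\}.
\end{equation}

\begin{theo}\label{thm:A}
Let $N\in\Z_{\ge1}$ and $\un t\in\C^{N-1}$, and let $P_N(\un t)$ be the closure of $\{x:\ g(x)\geq1\}$.
\begin{enumerate}
\item The function $\varrho$ is a continuous probability density with compact support $P_N(\un t)$. Counting roots with multiplicity, we have the weak convergence
\[
\frac2{n(n+1)}\sum_{q_n(x)=0}\delta_x\longrightarrow\varrho\,\d A,\qquad n\to\infty .
\]
\item The sets $\mathfrak R_n^{[N]}(\un t)$ converge to $P_N(\un t)$ in the Hausdorff metric.
\end{enumerate}
\end{theo}

\subsection{The region $P_N$ for higher Vorob'ev-Yablonski polynomials}
Let now $\un t=0$ and $P_N=P_N(0)$. We write
\begin{equation}\label{X}
x=(-1)^N|x|\e^{\im\omega},\qquad X=(-1)^N\binom{2N}N^{-1}x^m,\qquad X_0=\frac{m^m}{(2N)^{2N}} .
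\end{equation}
The $2N+1$ solutions $x_k^{[N]}$ of $X=X_0$ are the vertices predicted in \cite{BBB}. Denote their common modulus by $R_0$.

\begin{definition}\label{def:H}
For $X\notin[0,X_0]$ the principal root $\kappa$ of
\begin{equation}\label{kappa}
(1+\kappa)^m=\kappa X
\end{equation}
is the root which is analytic in $X$ and vanishes at $X=\infty$. Put
\[
f(s)=\frac1{\gamma_N}\sum_{k=0}^N\gamma_ks^{N-k},\qquad\gamma_k=4^{-k}\binom{2k}k .
\]
For $x\ne0$ with $0<\omega\le\pi/m$, let $s_1$ be the root of $f(s)=1+1/\kappa$ with $0<\arg s_1<4\pi/m$ (there is exactly one, by Proposition \ref{prop:saddle}), and let
\[
H(x)=\ln\left|\frac{1-r_1}{1+r_1}\right|+\frac{4N}m\Re\big((1+\kappa)r_1\big),\qquad r_1=\sqrt{1-s_1},\quad\Re r_1>0 .
\]
\end{definition}

\begin{theo}\label{thm:B}
Let $N\in\Z_{\ge1}$ and $\un t=0$.
\begin{enumerate}
\item On each ray $0<\omega\le\pi/m$ the function $H$ has exactly one zero $|x|=R(\omega)$. The function $R$ is real-analytic and strictly decreasing, and $R(0+)=R_0$.
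\item Extend $R$ to a continuous, even, $2\pi/m$-periodic function. Then
\[
P_N=\big\{x:\ |x|\le R(\omega)\big\},
\]
and $\varrho(x)>0$ exactly in the interior of $P_N$.
\item The Jordan curve $\pa P_N$ consists of $4N+2$ congruent analytic arcs. It has a corner of interior angle $2\pi/5$ at each of the points $x_k^{[N]}$. At the other $2N+1$ endpoints it has re-entrant corners if $N\geq2$, and no corner if $N=1$.
\end{enumerate}
\end{theo}

In the notation of \cite{BBB}, $H$ is the value of $\Re\varphi$ at one particular saddle point. The proof shows that on each ray $0<\omega\le\pi/m$ the point of $\pa P_N$ is the outermost point of $\mathfrak Z_N$. The two theorems together give the size of the largest root.

\begin{corollary}
As $n\to\infty$, the largest modulus of a root of $\mathcal Q_n^{[N]}(x;0)$ equals
\[
\big(1+o(1)\big)\,(2N+1)\binom{2N}N^{\frac1{2N+1}}\Big(\frac n{2N}\Big)^{\frac{2N}{2N+1}} .
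\]
\end{corollary}

\begin{remark}
The curve $y^2=V$ has genus $2g(x)$. The open sets $\{g\geq k\}$ are thus the regions of higher genus discussed in \cite[Section 1.3]{BBB}. Theorem \ref{thm:A} holds in all of them and across their boundaries, but we do not determine their shape for $k\ge2$.
\end{remark}

\subsection{Outline of paper}
We use no Riemann-Hilbert analysis. Section \ref{sec:pade} relates $q_n$ to the diagonal Pad\'e approximant of $\e^{n\vartheta}$, which is a form of the wave function of the rational KdV solutions \cite{AM}. Section \ref{sec:limit} passes to the limit and proves Proposition \ref{prop:V}. Theorem \ref{thm:A} is derived in Section \ref{sec:A} and Theorem \ref{thm:B} in Section \ref{sec:B}. The main tool for the latter is a first order differential equation for the effective potential, which lets us compare all its saddle points at once. Two elementary inequalities are deferred to Appendix \ref{app}.

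Several ideas in Section \ref{sec:limit} are borrowed. Subharmonic limits of linearly dependent entire functions come from Eremenko and Sodin \cite{ES}, and the passage from a differential equation to an algebraic equation for the limiting Cauchy transform follows Bergkvist and Rullg\aa rd \cite{BR}. Our limits are segregated states in the sense of \cite{CTV}, that is, harmonic maps into a tripod. Their uniqueness is an instance of the subharmonicity of the distance between such maps \cite{GS}; see \cite{GW} for its use with meromorphic quadratic differentials. Admissible functions are particular Boutroux curves \cite{B}.

\section{Short reminder about the Pad\'e problem}\label{sec:pade}

\begin{problem}\label{pade}
Find a polynomial $p\not\equiv0$ of degree at most $n$ such that the odd part of $p(\lambda)\e^{n\vartheta(\lambda)/2}$ is $\mathcal O(\lambda^{2n+1})$ as $\lambda\to0$.
\end{problem}

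These are $n$ linear conditions on $n+1$ coefficients, so a solution always exists. Given one, define
\begin{equation}\label{psi}
\psi_\pm=\lambda^{-n}p(\pm\lambda)\e^{\pm n\vartheta/2},\qquad\psi_0=\psi_+-\psi_-,\qquad y_{j,n}=\frac{\psi_j'}{n\psi_j},\qquad W=\psi_+'\psi_--\psi_+\psi_-',
\end{equation}
where $j\in\{+,-,0\}$ and primes denote $\lambda$-derivatives. The function $\psi_0$ is entire and $\mathcal O(\lambda^{n+1})$ at the origin. With sums over the roots $x_i$ of $q_n$ we also put
\[
C_n(x)=\frac2{n^2}\sum_i\frac1{x-x_i},\qquad\sigma_{k,n}(x)=\frac1{n^k}\sum_i\frac1{(x-x_i)^k},\quad k\ge2 .
\]

\begin{lemma}\label{lem:pade}
\begin{enumerate}
\item Problem \ref{pade} has a solution of degree less than $n$ if and only if $q_n(x)=0$.
\item $W$ is an even polynomial of degree exactly $2N-2(n-\deg p)$. There is a rational function $V_n$, of degree bounded in terms of $N$ and with finite poles only at $0$ and at zeros of $W$, such that
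\begin{equation}\label{riccati}
y_{j,n}^2+\frac1n\Big(y_{j,n}'-\frac{W'}Wy_{j,n}\Big)=V_n,\qquad j\in\{+,-,0\}.
\end{equation}
\item Let $q_n(x)\neq0$ and let $p$ be monic. Then
\begin{equation}\label{Vn}
V_n=\tfrac14(\vartheta')^2-C_n(x)\lambda^{2N-2}+\mathcal O(\lambda^{2N-3}),\qquad\lambda\to\infty .
\end{equation}
Moreover $(-1)^{n+1}W/n$ is monic, and its coefficients are polynomials in $x$ and $\sigma_{2,n}(x),\ldots,\sigma_{2N,n}(x)$ which do not depend on $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $\e^{n\vartheta/2}=\sum h_k\lambda^k$ and $p=\sum c_i\lambda^i$. The conditions are $\sum_{i=0}^nc_ih_{2j-1-i}=0$ for $1\le j\le n$. The determinant of the columns $0\le i\le n-1$ is $s_{\delta_n}(\frac n2x,0,\frac n2t_3,\ldots,\frac n2t_m,0,\ldots)$. By \eqref{schur}, \eqref{qn} and weighted homogeneity it is a nonzero constant multiple of $q_n(x)$.

(2) We have $\lambda^{2n}W=n\vartheta'p(\lambda)p(-\lambda)+p'(\lambda)p(-\lambda)+p(\lambda)p'(-\lambda)$, and $W=\psi_0'\psi_--\psi_0\psi_-'$ is regular at $0$. This proves the first claim. In the same way $\widetilde W=\psi_+''\psi_-'-\psi_+'\psi_-''$ is a Laurent polynomial with exponents between $-2$ and $6N$. All three $\psi_j$ solve $W\psi''-W'\psi'+\widetilde W\psi=0$, which is \eqref{riccati} with $V_n=-\widetilde W/(n^2W)$.

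(3) Since $\pa_xh_k=\frac n2h_{k-1}$, Cramer's rule gives $c_{n-1}=-\frac2n\pa_x\ln q_n=-nC_n$. Hence $y_{+,n}=\frac12\vartheta'+C_n\lambda^{-2}+\mathcal O(\lambda^{-3})$. The bracket in \eqref{riccati} equals $y_{+,n}(\ln(y_{+,n}/W))'=\mathcal O(\lambda^{2N-3})$, and \eqref{Vn} follows.

The operator $\pa_x^2-n^2\lambda^2/4$ preserves the conditions of Problem \ref{pade}. So $p_{xx}+n\lambda p_x$ satisfies them and is a multiple of $p$. Comparing leading coefficients we get
\[
\pa_x^2\psi_\pm+u\psi_\pm=\tfrac14n^2\lambda^2\psi_\pm,\qquad u=2\pa_x^2\ln q_n .
\]
The product $\Pi=(-1)^n\psi_+\psi_-=1+\sum_{k\ge1}\Pi_k\lambda^{-2k}$ therefore solves $(\pa_x^3+4u\pa_x+2u_x)\Pi=n^2\lambda^2\pa_x\Pi$. Cramer's rule also gives $c_{n-k}=\mathcal O(x^{-k})$, so that $\Pi_k\to0$ as $x\to\infty$. By \eqref{lenard}, $\Pi_k=2n^{-2k}\Len_k[u]$. As $\Len_k$ is homogeneous of weight $2k$ when $\pa_x^ju$ has weight $j+2$, this is a fixed polynomial in $\sigma_{2,n},\ldots,\sigma_{2k,n}$. Finally $(-1)^nW/n=\Pi\cdot(\vartheta'+\mathcal O(\lambda^{-2}))$ is the polynomial part of $\Pi\vartheta'$.
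\end{proof}

\section{The large degree limit and proof of Proposition \ref{prop:V}}\label{sec:limit}

\subsection{Balanced triples}

\begin{definition}
Three continuous subharmonic functions $v_+,v_-,v_0$ on $\C\setminus\{0\}$ form a balanced triple for $x$ if
\begin{enumerate}
\item[(a)] at every point their values are $v_*,v_*,-v_*$ in some order, with $v_*\ge0$;
\item[(b)] $v_0-\ln|\lambda|$ is bounded near $0$;
\item[(c)] $v_+=-v_-=\frac12\Re\vartheta+o(1)$ near $\infty$.
\end{enumerate}
\end{definition}

By (a), each $v_j$ is harmonic where it is negative, since there $-v_j$ is subharmonic too.

Every admissible $V$ yields a balanced triple. In $D$ let $v_0$ be the real part of a primitive of the branch $\sqrt V\sim1/\lambda$, normalized to vanish on $\pa D$, and put $v_\pm=-v_0$. Outside $\overline D$ the branch $\sqrt V=\frac12\vartheta'+\mathcal O(\lambda^{-2})$ is single-valued and even. There let $v_+$ be the real part of its odd primitive, and put $v_-=-v_+$, $v_0=|v_+|$. This $v_+$ is constant on $\pa D$ and odd, so it vanishes on $\pa D$. Near a point where $v_*=0$ and $V\ne0$ the three functions are, in some order,
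\begin{equation}\label{model}
\Re w,\qquad-\Re w,\qquad|\Re w|,
\end{equation}
with $w$ a local primitive of $\sqrt V$. They are therefore subharmonic, the zeros of $V$ being removable. Note that $(2\pa_\lambda v_j)^2=V$ almost everywhere, so the triple determines $V$.

\begin{lemma}\label{lem:dist}
If $(v_j)$ and $(\tilde v_j)$ are balanced triples for $x$ and $\tilde x$, then $d=\max_j|v_j-\tilde v_j|$ extends to a subharmonic function on $\C$. In particular there is at most one balanced triple, and at most one admissible $V$, for each $x$.
\end{lemma}

\begin{proof}
Let $d(\lambda_0)>0$. We may assume $v_*(\lambda_0)\ge\tilde v_*(\lambda_0)$. Then $v_j(\lambda_0)=-v_*(\lambda_0)<0$ for some $j$, and (a) shows that $d=\tilde v_j-v_j$ at $\lambda_0$. Near $\lambda_0$ the function $\tilde v_j-v_j$ is subharmonic and at most $d$. So $d$ has the sub-mean value property at $\lambda_0$, and it has this property trivially where it vanishes. By (a) and (b), $d$ is bounded near $0$. If $x=\tilde x$, then $d\to0$ at infinity by (a) and (c), and hence $d\equiv0$.
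\end{proof}

\subsection{Convergence}
We use the following facts \cite[Theorems 3.2.12, 3.2.13]{H}. A sequence of subharmonic functions in a domain which is locally uniformly bounded above either tends to $-\infty$ locally uniformly, or has a subsequence which converges in $L^1_{\rm loc}$ to a subharmonic function. Along this subsequence the gradients converge in $L^1_{\rm loc}$ as well.

\begin{proposition}\label{prop:conv}
For each $x$ there is an admissible $V$; let $(v_j)$ be its triple. Suppose that $x_n\to x$ along a sequence of integers $n\to\infty$, and let $p_n$ be any solution of Problem \ref{pade} at $x_n$. Then, along a subsequence, $y_{j,n}\to2\pa_\lambda v_j$ in $L^1_{\rm loc}$ and $V_n\to V$ locally uniformly off a finite set.
\end{proposition}

\begin{proof}
We construct $V$ from the sequence $p_n$ and pass to subsequences freely.
\smallskip

{\bf Compactness.} Normalize $\max_{|\lambda|=1}|p_n|=1$. Then $\frac1n\ln|p_n|\le\ln^+|\lambda|$ converges in $L^1_{\rm loc}$ to a subharmonic function $h$, and $2\pa_\lambda h$ is the Cauchy transform of its Riesz measure $\nu$, which has mass at most $1$. Thus $\frac1n\ln|\psi_\pm|$ converges to
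\[
v_\pm(\lambda)=h(\pm\lambda)-\ln|\lambda|\pm\tfrac12\Re\vartheta(\lambda).
\]
The mean of $|2\pa_\lambda h|$ over $|\lambda|<\rho$ is at most $2/\rho$, so $v_+\not\equiv v_-$. The functions $\frac1n\ln|\lambda^{-n}\psi_0|$ are subharmonic on $\C$ and locally bounded above by the maximum principle. They do not tend to $-\infty$, because $v_+\not\equiv v_-$. Hence $\frac1n\ln|\psi_0|\to v_0$, where $v_0-\ln|\lambda|$ is subharmonic on $\C$. We also have $y_{j,n}\to y_j:=2\pa_\lambda v_j$ in $L^1_{\rm loc}$, and we may assume that all these limits hold almost everywhere.
\smallskip

{\bf The limiting equation.} Locally in $\C\setminus\{0\}$, $y_{j,n}$ is the sum of a uniformly bounded holomorphic function and of $\frac1n\sum_k(\lambda-\lambda_k)^{-1}$, with $\mathcal O(n)$ terms. The function
\[
\Big(n^{-2}\sum_k|\lambda-\lambda_k|^{-2}\Big)^{3/4}\le n^{-3/2}\sum_k|\lambda-\lambda_k|^{-3/2}
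\]
has local integrals $\mathcal O(n^{-1/2})$. So $y_{j,n}'/n\to0$ locally in measure, and the same is true of $W'/(nW)$. By \eqref{riccati}, $V_n\to y_j^2$ locally in measure. The degrees of the $V_n$ are bounded, so they converge locally uniformly off a finite set to a rational function $V$, and
\[
y_+^2=y_-^2=y_0^2=V\quad\text{almost everywhere}.
\]
The bound on $\pa_\lambda h$ gives $V\sim\lambda^{4N}/4$ at infinity. Let $E$ consist of $0$ and the zeros and poles of $V$. Off $E$ we use the local coordinate $w=\int\sqrt V\d\lambda$. In it $2\pa_wv_j=\pm1$ almost everywhere, so $v_j$ depends only on $\Re w$ and is convex with slopes $\pm1$. Hence in any $w$-disc
\begin{equation}\label{local}
v_j=\pm\Re w+c\qquad\text{or}\qquad v_j=|\Re w-c'|+c .
\end{equation}
Each point of large modulus is the center of a disc $|w|<2$, in which $|\Re w|$ has Riesz mass $4/\pi>1$. So $\nu$ has compact support, and $h=\nu(\C)\ln|\lambda|+c_\infty+o(1)$ at infinity.
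\smallskip

{\bf The Wronskian.} Let $\|W\|$ be the largest modulus of a coefficient of $W$. We may assume that $W/\|W\|$ converges and that $\frac1n\ln\|W\|\to2c\in[-\infty,\infty]$. For $i\ne j$ we have $W=\pm n\psi_i\psi_j(y_{i,n}-y_{j,n})$. Therefore, almost everywhere,
\begin{equation}\label{wr}
v_i+v_j\ge2c,\qquad\text{with equality where }y_i\ne y_j .
\end{equation}
Near infinity $y_+\ne y_-$, so $c$ is finite. After multiplying $p_n$ by $\e^{-nc}$ we have $c=0$. Then $v_++v_-=0$ near infinity, which forces $\nu(\C)=1$ and $c_\infty=0$. This is (c).

Consider $\ell=\min_{i\ne j}(v_i+v_j)\ge0$. It is continuous off $E$ and vanishes near infinity. It is bounded near $E$; at the origin use $\ell\le v_++v_0$. Where $\ell>0$ the three gradients agree by \eqref{wr}, so locally $\ell=2v_++\text{const}$. Thus $\ell$ is subharmonic off $E$, and hence $\ell\equiv0$. Since $\psi_0=\psi_+-\psi_-$, the two largest of the three values $v_j$ are equal. Together with $\ell\equiv0$ this is (a) off $E$. Near the origin $v_0\le\ln|\lambda|+\mathcal O(1)<0$, so $v_0=-v_+\ge\ln|\lambda|+\mathcal O(1)$. This gives (b), and also $V\sim\lambda^{-2}$ at $0$.
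\smallskip

{\bf The exceptional points.} By (a) and \eqref{local}, the triple has the form \eqref{model} near each zero of $v_*$ off $E$. So for each local branch $y$ of $\sqrt V$ off $E$ there is a unique harmonic function $U$ with
\begin{equation}\label{U}
2\pa_\lambda U=y,\qquad|U|=v_* .
\end{equation}
This defines $U$ on the Riemann surface of $\sqrt V$, and $U$ changes sign with $y$. It is bounded over a neighborhood of each $\lambda_0\in E\setminus\{0\}$, and so extends harmonically. It follows that the $v_j$ are continuous at $\lambda_0$ and that the order $k$ of $V$ at $\lambda_0$ is at least $-1$. If $v_*(\lambda_0)>0$, the $v_j$ are harmonic near $\lambda_0$ and $k\geq0$. If $v_*(\lambda_0)=0$, the set $\{v_*=0\}$ cuts a neighborhood of $\lambda_0$ into $k+2$ sectors. In each sector one $v_j$ is negative, and by \eqref{model} the index $j$ changes across each arc. This excludes $k=-1$. So $(v_j)$ is a balanced triple and $V$ has no pole in $\C\setminus\{0\}$. Since $v_-(\lambda)=v_+(-\lambda)$, the function $V$ is even, and by (c) it has the form \eqref{V}.
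\smallskip

{\bf The domain.} Let $D=\{v_0<0\}\cup\{0\}$. It is bounded by (c), and symmetric because $|\psi_0|$ is even. It is connected by the minimum principle and simply connected by the maximum principle. Two sectors at the same point $\lambda_0$ cannot both belong to $D$: otherwise a simple loop in $D\cup\{\lambda_0\}$ would enclose a neighboring sector, in which $v_0>0$. So $\pa D$ is a Jordan curve made of arcs of $\{U=0\}$. The function $-v_0$ is the Green's function of $D$ and has no critical points, so $V\ne0$ in $D$. Outside $\overline D$ the function $v_+=-v_-$ is harmonic, so $V=y_+^2$ has only zeros of even order there. Hence $V$ is admissible, and $(v_j)$ is its triple by Lemma \ref{lem:dist}.
\end{proof}

\subsection{Dependence on $x$}

\begin{lemma}\label{lem:lip}
There is a constant $\rho_N$ such that $\overline D\subset\{|\lambda|<\rho_N\}$ for all $x$. For $\rho\ge\rho_N$ and $0<|\lambda|\le\rho$,
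\[
|v_j(\lambda;x)-v_j(\lambda;\tilde x)|\le4\rho\,|x-\tilde x| .
\]
\end{lemma}

\begin{proof}
The flux of the Green's function gives $\int_{\pa D}|V|^{1/2}|\d\lambda|=2\pi$. Let $\rho=\max_{\pa D}|\lambda|$. Project $\pa D$, and the $2m$ zeros of $V$, onto a line through $0$ and a point of $\pa D$ of modulus $\rho$. This gives real numbers $\tau_k$ with
\[
2\pi\ge\frac1{2\rho}\int_{-\rho}^\rho\prod_{k=1}^{2m}|\tau-\tau_k|^{1/2}\d\tau\ge\frac12\Big(\frac\rho{4m}\Big)^m,
\]
because all $|\tau-\tau_k|\geq\rho/(4m)$ on at least half of the interval. The first claim follows.

Now let $\rho\ge\rho_N$, $\epsilon=|x-\tilde x|$ and $d_\rho=\max_{|\lambda|\le\rho}d$, with $d$ as in Lemma \ref{lem:dist}. The maximum is attained on $|\lambda|=\rho$. For $|\lambda|\ge\rho$ we have $d=|v_+-\tilde v_+|$, and $v_+-\tilde v_+-\frac12\Re((x-\tilde x)\lambda)$ is harmonic and vanishes at infinity. By the Schwarz lemma for harmonic functions, its maximal modulus on $|\lambda|=4\rho$ is at most $1/\pi$ times that on $|\lambda|=\rho$. Hence $d_\rho\le d_{4\rho}\le2\rho\epsilon+\frac1\pi(d_\rho+\frac12\rho\epsilon)$, and so $d_\rho\le4\rho\epsilon$.
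\end{proof}

Since $V=(2\pa_\lambda v_+)^2$ for $|\lambda|>\rho_N$, where $v_+$ is harmonic, $V$ is continuous in $x$. This completes the proof of Proposition \ref{prop:V}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{The Cauchy transform and the density}
Put $C(x)=-b_{N-1}(x)$, so that
\begin{equation}\label{C}
v_+=\Re\Big(\frac12\vartheta-\frac{C(x)}\lambda+\mathcal O(\lambda^{-2})\Big),\qquad\lambda\to\infty .
\end{equation}

\begin{proposition}\label{prop:cauchy}
$C_n\to C$ in $L^1_{\rm loc}(\C)$.
\end{proposition}

\begin{proof}
Let $B_n(M)$ be the set of $x$ with $q_n(x)\ne0$ and $|\sigma_{k,n}(x)|\le M$ for $2\le k\le2N$. We claim that the area of its complement tends to zero as $M\to\infty$, uniformly in $n$. Remove the discs of radius $\epsilon/n$ around the roots; their total area is at most $\pi\epsilon^2$. For $k\ge3$ the integral of $|\sigma_{k,n}|$ over the remaining set is at most $2\pi\epsilon^{2-k}$. On the same set the mean value property gives $\sigma_{2,n}(x)=\int(x-w)^{-2}\phi(w)\d A(w)$, where $\phi$ spreads the mass $n^{-2}$ uniformly over each disc and $\|\phi\|_{L^1}\le1$. The Beurling transform is of weak type $(1,1)$ \cite[Chapter II]{St}, so this integral exceeds $M$ in modulus only on a set of area $\mathcal O(1/M)$. Since $\epsilon$ is arbitrary, the claim follows.

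Suppose $x_n\in B_n(M)$ and $x_n\to x$. By Lemma \ref{lem:pade} the finite poles of $V_n$ stay bounded. By Proposition \ref{prop:conv}, along a subsequence $V_n\to V$ uniformly on a circle which encloses all of them. So the Laurent coefficients at infinity converge, and $C_n(x_n)\to C(x)$ by \eqref{Vn}. As $C$ is continuous, $|C_n-C|$ tends to zero uniformly on bounded parts of $B_n(M)$. Hence $C_n\to C$ locally in measure. The $C_n$ are bounded in $L^{3/2}_{\rm loc}$, so they converge in $L^1_{\rm loc}$.
\end{proof}

\begin{proposition}\label{prop:density}
The function $C$ is continuously differentiable and $\pa_{\bar x}C=\pi\varrho$.
\end{proposition}

\begin{proof}
Fix $x$ and let $\Sigma$ be the compact Riemann surface of $\sqrt{S(\zeta;x)}$. It has genus $g(x)$ and is the quotient of the Riemann surface of $y=\sqrt V$ by $(\lambda,y)\mapsto(-\lambda,-y)$. It has one point $\infty$ over $\zeta=\infty$, with local coordinate $z=1/\lambda$ on the sheet $y\sim\vartheta'/2$. The function $U$ of \eqref{U} descends to $\Sigma$, because $v_*$ is even.

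Let $x_k\neq\tilde x_k$ both tend to $x$, with $(x_k-\tilde x_k)/|x_k-\tilde x_k|\to\epsilon$. Near any point $\lambda_0\ne0$ with $V(\lambda_0;x)\ne0$, one of the $v_j(\cdot\,;x)$ is harmonic. By \eqref{local} and continuity in $x$, the same $v_j$ stays harmonic in a fixed neighborhood of $\lambda_0$ for all nearby values of $x$, and there $U=\pm v_j$. So the quotients
\[
\frac{U(\cdot\,;x_k)-U(\cdot\,;\tilde x_k)}{|x_k-\tilde x_k|},
\]
taken with nearby branches of $\sqrt V$, are harmonic near $\lambda_0$. By Lemma \ref{lem:lip} they are bounded by $4\max(|\lambda|,\rho_N)$. This bound does not deteriorate near $\lambda=0$ or near the zeros of $V$. Every subsequential limit $\dot U$ therefore extends harmonically to all of $\Sigma\setminus\{\infty\}$, and by \eqref{C}
\[
\dot U=\Re\Big(\frac\epsilon{2z}-\dot Cz+\mathcal O(z^2)\Big),\qquad\dot C=\lim\frac{C(x_k)-C(\tilde x_k)}{|x_k-\tilde x_k|}.
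\]
A harmonic function on $\Sigma\setminus\{\infty\}$ of the form $\Re(\epsilon/2z)+o(1)$ is unique. So $\dot U$ and $\dot C$ depend only on $\epsilon$, and do so real-linearly. This says that $C$ is strictly differentiable at every point, hence of class $C^1$. Moreover $\dot U=\Re(\epsilon F)$ for a complex-valued harmonic function
\[
F=\frac1{2z}-(\pa_xC)z-\overline{(\pa_{\bar x}C)z}+\mathcal O(|z|^2).
\]

The rest is the classical bilinear relation. For a holomorphic differential $\eta$ on $\Sigma$ let $\eta(\infty)$ be the value of $\eta/\d z$ at $z=0$. The differential $\eta_0=\overline{\bar\pa F}$ is holomorphic on $\Sigma$, with $\eta_0(\infty)=-\pa_{\bar x}C$. If $g(x)=0$ it vanishes and we are done. Otherwise Stokes' theorem gives
\[
\langle\eta,\eta_0\rangle:=\frac\im2\int_\Sigma\eta\wedge\overline{\eta_0}=\frac\im2\lim_{\tau\downarrow0}\oint_{|z|=\tau}F\eta=-\frac\pi2\eta(\infty).
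\]
Hence $\pa_{\bar x}C=\frac2\pi\|\eta_0\|^2=\frac\pi2\max_\eta|\eta(\infty)|^2/\|\eta\|^2$. Up to a factor, the differentials with $\eta(\infty)\ne0$ are $\eta=T(\zeta)\d\zeta/\sqrt S$ with $T$ monic of degree $g-1$. They have $|\eta(\infty)|=2$ and $\|\eta\|^2=2\int_\C|T|^2|S|^{-1}\d A$. Now compare with \eqref{rho}.
\end{proof}

\subsection{Absence of roots}
Call $x$ {\it regular} if $g(x)=0$ and $V$ has no multiple zero on $\pa D$. Then exactly two of the $4N+2$ zeros of $V$ lie in $\overline D$. So the function $y_+=2\pa_\lambda v_+$, which is holomorphic in $\C\setminus\overline D$, has $2N$ zeros there.

\begin{proposition}\label{prop:free}
Suppose $q_n(x_n)=0$ along a sequence $n\to\infty$. Then $x_n$ tends neither to a regular point nor to infinity.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pade} we can choose $p_n$ with $\deg W\le2N-2$. Suppose first that $x_n$ tends to a regular point. Pass to a subsequence as in Proposition \ref{prop:conv} along which the zeros of $W$ converge on the Riemann sphere. We claim that $y_{\pm,n}\to\pm y_+$ locally uniformly in $\C\setminus\overline D$, off a finite set.

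We treat $y_{+,n}$; the other case is the same. Remove the zeros of $V$, the limits of the zeros of $W$ and the exceptional set of Proposition \ref{prop:conv}. In the coordinate $w=\int y_+\d\lambda$, equation \eqref{riccati} for $Z=(y_++y_{+,n})/(y_+-y_{+,n})$ reads
\[
\frac1n\frac{\d Z}{\d w}=2Z+o(1)\big(1+|Z|^2\big),
\]
with a locally uniform $o(1)$. If the claim fails, then along a subsequence $|Z(w_n)|<M$ at a convergent sequence of points $w_n$. Follow the segments $w_n-\tau\e^{\im\theta}$ with $|\theta|\le\pi/4$ and $0\le\tau\le\tau_0$. For large $n$ the modulus $|Z|$ is strictly decreasing in $\tau$ wherever it equals $M$. So $|Z|\le M$ on a sector of fixed size. This contradicts $y_{+,n}\to y_+$ in $L^1_{\rm loc}$ and proves the claim.

Consequently $W/(n\psi_+\psi_-)=y_{+,n}-y_{-,n}\to2y_+$ uniformly on small circles around the zeros of $y_+$. Since $\psi_+\psi_-$ is holomorphic inside these circles, the argument principle shows that $W$ has at least $2N$ zeros. This is a contradiction.

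If $x_n\to\infty$, we may assume $x_n/|x_n|\to\epsilon$. Use $\mu=|x_n|^{-1/(2N)}\lambda$ as the variable and $n'=n|x_n|^{m/(2N)}$ as the large parameter in \eqref{riccati}. As $n/n'\to0$, \eqref{psi} shows directly that $\frac1{n'}\pa_\mu\ln\psi_\pm\to\pm\frac12(\epsilon-\mu^{2N})$ in $L^1_{\rm loc}$. As in the proof of Proposition \ref{prop:conv}, the right hand side of the Riccati equation converges to $\frac14(\epsilon-\mu^{2N})^2$ off a finite set. The argument above again produces $2N$ zeros of $W$.
\end{proof}

\subsection{The effective potential in genus zero}\label{sec:g0}
If $g(x)=0$, then
\begin{equation}\label{g0}
\lambda^2V=(1-s)G(s)^2,\qquad s=-a^2\lambda^2,\qquad G(0)=1,
\end{equation}
with a number $a\ne0$ and a polynomial $G$ of degree $N$. Put $r=\sqrt{1-s}$. We fix the sign of $a$ by requiring $rG/\lambda=\frac12\vartheta'+\mathcal O(\lambda^{-2})$ on the branch $r\sim a\lambda$. Then $a$ is continuous on the set $\{g=0\}$, which is closed by the continuity of $V$, and
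\begin{equation}\label{G}
G=\text{the polynomial part of }\ \frac{\vartheta'}{2a}\Big(1-\frac1s\Big)^{-1/2}=\frac{\vartheta'}{2a}\sum_{k\ge0}\gamma_ks^{-k}.
\end{equation}
The condition $G(0)=1$ and the identity $\sum_{j\le k}\gamma_j=(2k+1)\gamma_k$ give
\begin{equation}\label{chi}
x=\chi(a):=2a-\sum_{k=1}^N(-1)^k(2k+1)\gamma_kt_{2k+1}a^{-2k},\qquad\chi'(a)=2G(1).
\end{equation}
Conversely, each root $a$ of $x=\chi(a)$ defines through \eqref{G} and \eqref{g0} a function of the form \eqref{V}, which need not be admissible. For any such root we define the effective potential on the $r$-plane,
\begin{equation}\label{phi}
\varphi=\int_1^s\frac{rG(s)}s\,\d s=-\int_0^r\frac{2r^2G(1-r^2)}{1-r^2}\,\d r=\ln\frac{1-r}{1+r}+\big(\text{an odd polynomial in }r\text{ of degree }m\big).
\end{equation}
For $\un t=0$ and $z=1/\lambda$ this is the potential of \cite{BBB}. As there, if $\chi'(a)\ne0$,
\begin{equation}\label{phix}
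\frac{\pa\varphi}{\pa x}\Big|_\lambda=\frac ra .
\end{equation}
Indeed, the left hand side is an odd rational function of $r$. It is regular at $r=\pm1$, and also at $r=0$ because $\varphi=\mathcal O(r^3)$. At infinity it equals $\pa_x\vartheta+o(1)=r/a+o(1)$.

If $V$ is admissible, the branch of $r$ with $r=1$ at $\lambda=0$ maps $D$ two-to-one onto a Jordan domain $\Delta$ with $0\in\pa\Delta$. In $\Delta$ we have $\Re\varphi=2v_0$, so $\e^\varphi$ maps $\Delta$ conformally onto the unit disc.

\begin{proposition}\label{prop:reg}
If $g$ vanishes in a neighborhood of $x_0$, then $x_0$ is regular.
\end{proposition}

\begin{proof}
We use an argument of Hartogs type. On a small disc $\mathcal U$ around $x_0$ the function $a$ is a continuous inverse of $\chi$. So it is holomorphic and $G(1)=\chi'(a)/2\ne0$. Let $r(w;x)$, $|w|<1$, be the inverse of $\e^\varphi|_\Delta$. It is bounded by Lemma \ref{lem:lip}, and its Taylor coefficients at $w=0$ are holomorphic in $x$. Hence it is holomorphic in $(w,x)$.

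Suppose $x_0$ is not regular. Then $G$ vanishes at a point $r_0\in\pa\Delta\setminus\{0\}$. The point $w_0=\e^{\varphi(r_0)}\ne1$ lies on the unit circle, and $r(\cdot\,;x_0)$ has no holomorphic extension across it.

The function $\e^\varphi$ has no asymptotic values other than $0$ and $\infty$. Its critical values are $1$ and its values at the zeros of $G$. The latter are locally holomorphic in $x$ off a discrete set, and nonconstant by \eqref{phix}. So there is a small disc $\mathcal U'\subset\mathcal U$ on which all critical values stay away from $w_0$. For $x\in\mathcal U'$ the function $r(\cdot\,;x)$ then extends boundedly to a fixed neighborhood of $w_0$. Its Taylor coefficients $c_k(x)$ at $w_0/2$ thus satisfy $|c_k|\le M2^k$ on $\mathcal U$ and $|c_k|\le M(2-\epsilon)^k$ on $\mathcal U'$. The two-constants theorem gives $|c_k(x_0)|\le M(2-\epsilon')^k$ with $\epsilon'>0$. So $r(\cdot\,;x_0)$ does extend across $w_0$, a contradiction.
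\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Propositions \ref{prop:cauchy} and \ref{prop:density}, the measures $\frac2{n^2}\sum\delta_{x_i}=\frac1\pi\pa_{\bar x}C_n$ converge to $\varrho\,\d A$ as distributions, and $\varrho$ is continuous. By Proposition \ref{prop:free} the roots are uniformly bounded. So the convergence is weak and $\varrho$ is a probability density with compact support, which is $P_N(\un t)$ by \eqref{rho}. In particular each disc centered on $P_N(\un t)$ contains roots of $q_n$ for all large $n$. Each point outside $P_N(\un t)$ is regular by Proposition \ref{prop:reg}, so it is not a limit of roots by Proposition \ref{prop:free}.
\end{proof}

\section{Characterization of the region $P_N$}\label{sec:B}

From now on $\un t=0$. By uniqueness, $g(\bar x)=g(\e^{2\pi\im/m}x)=g(x)$. For $x=0$ uniqueness forces the even polynomial $\lambda^2V$ to be invariant under $\lambda\mapsto\e^{2\pi\im/m}\lambda$. So $\lambda^2V=\frac14\lambda^{2m}+1$ and $g(0)=N$.

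Let $x\neq0$ and put $\kappa=(-1)^N\gamma_N/(2a^m)$. Then \eqref{G} and \eqref{chi} become
\[
G(s)=1+\kappa-\kappa f(s),\qquad x=2a(1+\kappa),
\]
and the roots $a$ of $x=\chi(a)$ correspond bijectively to the roots $\kappa$ of \eqref{kappa}. The relation $(2k+1)\gamma_k=(2k+2)\gamma_{k+1}$ gives $f(1)=m$ and $2s(1-s)f'-sf=m((1-s)f-1)$. Using this, one checks by differentiation that
\begin{equation}\label{phi0}
\varphi=\ln\frac{1-r}{1+r}+2r+2\kappa r\Big(1-\frac{f(s)}m\Big).
\end{equation}
Since $s\,\pa_s\varphi=rG$, we can eliminate $f$:
\begin{equation}\label{ode}
\varphi-\frac2ms\,\pa_s\varphi=\ln\frac{1-r}{1+r}+2\beta r,\qquad\beta=\frac{2N}m(1+\kappa).
\end{equation}
Let $\Phi=\Re\varphi$ and let $\Psi$ be the real part of the right hand side of \eqref{ode}. The zeros of $G$ will be called {\it saddle points}; there $\Phi=\Psi$. By \eqref{phix},
\begin{equation}\label{radial}
x\frac{\pa\varphi}{\pa x}\Big|_\lambda=\frac mN\beta r,\qquad\text{and}\qquad\Re(\beta r)=\frac12\ln\left|\frac{1+r}{1-r}\right|>0\ \ \text{at saddle points with }\Phi=0,\ \Re r>0 .
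\end{equation}

\subsection{Comparison of the saddle points}
In this subsection $0<\omega\le\pi/m$ and $\kappa$ is the principal root. If $X<0$, then $\kappa\in(-1,0)$. If $\Im X>0$, then $\kappa$ is never real, so $\Im\kappa<0$ as it is near $X=\infty$. Put $\alpha=-\arg\kappa\in(0,\pi]$ and $\delta=-\arg\beta\in[0,\pi)$. By continuity from infinity, $\alpha-m\delta=\arg X>0$. If $\Re\kappa>0$, then $(1+\Re\kappa)/\Re\kappa=\tan\alpha/\tan\delta\ge\alpha/\delta>m$, that is, $\Re\kappa<1/(2N)$. In all cases, therefore,
\begin{equation}\label{beta}
0\le m\delta<\alpha\le\pi,\qquad0<\Re\beta\le1,\qquad\Im\beta\le0 .
\end{equation}
We write $s=\rho\e^{\im\theta}$ with $0<\theta<2\pi$ and take $\Re r>0$. The following lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:ineq}
Under \eqref{beta},
\begin{enumerate}
\item $\pa_\rho\Psi>0$ for $2\delta<\theta<2\pi$;
\item $\pa_\theta\Psi>0$ at all points with $0<\theta<\pi$ and $\Psi\ge0$.
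\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:saddle}
For $j=1,\ldots,N$ there is exactly one saddle point $s_j$ with argument in
\[
I_j=\big\{\theta:\ (2j-2)\pi<\tfrac m2\theta-\alpha<(2j-1)\pi\big\}.
\]
It is a simple zero of $G$, and $\Phi\le\Phi(s_j)$ on the whole ray through $s_j$. If $H=\Phi(s_1)>0$, then $\Phi(s_j)>0$ for all $j$.
\end{proposition}

\begin{proof}
By \eqref{ode}, $\pa_\rho(\rho^{-m/2}\Phi)=-\frac m2\rho^{-m/2-1}\Psi$. As $\rho\to\infty$ we have $r\sim-\im\rho^{1/2}\e^{\im\theta/2}$. Reading off the leading term of \eqref{phi0}, we obtain with $A=2|\kappa|/(m\gamma_N)$
\begin{equation}\label{rep}
\rho^{-m/2}\Phi(\rho\e^{\im\theta})=-A\sin\Big(\frac m2\theta-\alpha\Big)+\frac m2\int_\rho^\infty\Psi(\tau\e^{\im\theta})\,\frac{\d\tau}{\tau^{m/2+1}} .
\end{equation}
By \eqref{beta} the closures of the $I_j$ lie in $(2\delta,2\pi)$. On rays in this range $\Psi$ increases from $-\infty$ to $+\infty$, by Lemma \ref{lem:ineq}(1) and because $\Re(\beta r)\sim|\beta|\rho^{1/2}\sin(\theta/2-\delta)$.
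\smallskip

{\bf Location.} Let $\theta\in I_j$. Then $\Phi\to-\infty$ at both ends of the ray, and \eqref{ode} gives
\[
\pa_\rho\big(\rho^{1-m/2}\pa_\rho\Phi\big)=-\tfrac m2\rho^{-m/2}\pa_\rho\Psi<0 .
\]
So the restriction of $\Phi$ to the ray has a single critical point, a nondegenerate maximum, whose value $M(\theta)$ is smooth on $I_j$. On the two bounding rays of the sector the sine vanishes, and \eqref{rep} gives $\Phi\ge\Psi\to+\infty$. Hence $M\to+\infty$ at both ends of $I_j$. A minimum of $M$ yields a critical point of $\Phi$, that is, a zero $s_j$ of $G$. As $\deg G=N$, these are all the zeros and they are simple. Only $I_1$ meets $(0,4\pi/m)$, and it is contained in this interval. So $s_1$ is the root in Definition \ref{def:H}, and $\Phi(s_1)=\Psi(s_1)=H$.
\smallskip

{\bf Comparison.} With $\Psi^+=\max(\Psi,0)$, formula \eqref{rep} gives, for $2\delta<\theta<2\pi$,
\begin{equation}\label{max}
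\max_\rho\rho^{-m/2}\Phi(\rho\e^{\im\theta})=K(\theta)-A\sin\Big(\frac m2\theta-\alpha\Big),\qquad K(\theta)=\frac m2\int_0^\infty\Psi^+(\tau\e^{\im\theta})\frac{\d\tau}{\tau^{m/2+1}} .
\end{equation}
By Lemma \ref{lem:ineq}(2), $K$ is nondecreasing on $(2\delta,\pi]$. For $\Im s>0$ we have $\Psi(\bar s)-\Psi(s)=4\,\Im\beta\,\Im r\ge0$, so $K(2\pi-\theta)\ge K(\theta)$ on the same interval. Thus $K(\theta')\le K(\theta)$ whenever $2\delta<\theta'\le\theta\le2\pi-\theta'$.

Suppose $\Phi(s_j)\le0$ for some $j\ge2$, and let $\theta=\arg s_j$. Then \eqref{max} is nonpositive at $\theta$. Choose $\epsilon\in(0,\pi/2]$ with $\sin\epsilon=\sin(\frac m2\theta-\alpha)$, and define $\theta'\in I_1$ by $\frac m2\theta'=\alpha+\epsilon$. Clearly $\theta'\le\theta$. Since $\alpha\le\pi$,
\[
\tfrac m2\theta\le\alpha+(2N-1)\pi-\epsilon\le m\pi-\alpha-\epsilon=\tfrac m2(2\pi-\theta').
\]
So $K(\theta')\le K(\theta)$, and \eqref{max} is nonpositive at $\theta'$ as well. Hence $H=\min_{I_1}M\le M(\theta')\le0$.
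\end{proof}

\subsection{The curve $H=0$}
We prove part (1) of Theorem \ref{thm:B} and describe the corners. Fix a ray $0<\omega\le\pi/m$. As $|x|\to\infty$ we have $\beta\to1$, $\alpha\to m\omega$ and $s_1\to\infty$ with $\arg s_1\in I_1$, so $H\to+\infty$. As $x\to0$ we have $\kappa\to-1$ and $\beta\to0$. Then $s_1$ approaches the zeros of $f$, none of which lies on $[0,\infty)$, so $H<0$. Since $s_1$ is a simple saddle point, $\varphi(s_1)$ is analytic in $x$, and by \eqref{radial}
\begin{equation}\label{dH}
\d\big(\varphi(s_1)\big)=\frac mN\beta r_1\big(\d\ln|x|+\im\,\d\omega\big),\qquad\Re(\beta r_1)>0\ \text{ where }H=0 .
\end{equation}
So $H$ has exactly one zero $R(\omega)$ on the ray and has the sign of $|x|-R(\omega)$. The function $R$ is real-analytic on $(0,\pi/m]$, with
\[
\frac{R'(\omega)}{R(\omega)}=\frac{\Im(\beta r_1)}{\Re(\beta r_1)} .
\]
By \eqref{beta} this is negative whenever $\Im s_1>0$. For $N\ge2$ we have $0<\arg s_1<4\pi/m<\pi$, so $R'<0$ on all of $(0,\pi/m]$. The even extension of $R$ then describes a curve with a re-entrant corner at $\omega=\pi/m$. For $N=1$ we have $s_1=1/(2\kappa)$, so $R'<0$ on $(0,\pi/3)$ and $R'(\pi/3)=0$.

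It remains to let $\omega\to0$. For $\kappa$ near $\kappa_0=1/(2N)$ the equation $f(s)=1+1/\kappa$ has a simple root $s=1-r^2$ near $1$, and $s-1$ is asymptotic to a positive multiple of $\kappa_0-\kappa$. We use $r$ as the parameter. The function $X(\kappa)$ has a nondegenerate minimum $X_0$ at $\kappa_0$, so
\[
\ln(X/X_0)=br^4\big(1+\mathcal O(r^2)\big),\qquad b>0 .
\]
By \eqref{radial} the value of $\varphi$ at this saddle point is $\frac{4b}{5N}r^5(1+\mathcal O(r^2))$. Its real part vanishes on an analytic arc ending at $r=0$ with $\arg r\to-3\pi/10$. Along this arc
\[
\arg(s-1)\to\tfrac25\pi,\qquad\arg(\kappa_0-\kappa)\to\tfrac25\pi,\qquad\arg\ln(X/X_0)\to\tfrac45\pi .
\]
Near $X_0$ the principal root is the one for which $\kappa_0-\kappa$ is asymptotic to a positive multiple of the principal value of $\sqrt{X-X_0}$. So on this arc $\kappa$ is principal, $\omega>0$ and $s=s_1$. Its image is therefore the curve $|x|=R(\omega)$ for small $\omega>0$. Hence $R(0+)=R_0$, and the curve meets the inward radial direction at the angle $\pi/5$. Together with its mirror image it forms a corner of angle $2\pi/5$.

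\subsection{The set of genus zero}
Regard $\Phi$, given by \eqref{phi0}, as a function on the $r$-plane. Call $\kappa\in\C\setminus(0,\kappa_0]$ {\it good} if the component $\Delta$ of $\{\Phi<0\}$ which contains $r=1$ is bounded and $0\in\pa\Delta$. The excluded values of $\kappa$ solve \eqref{kappa} only for $X\in[X_0,\infty)$.

\begin{lemma}\label{lem:good}
If $\kappa$ is good, then $\Delta$ is a Jordan domain and $\Re r>0$ on $\overline\Delta\setminus\{0\}$. For $X\notin\{0\}\cup[X_0,\infty)$, a root $\kappa$ of \eqref{kappa} is good if and only if the corresponding function $V$ is admissible.
\end{lemma}

\begin{proof}
On the imaginary axis $\Phi=2\,\Im\kappa\,\Im r\,(f(s)/m-1)$, and $f(s)>m$ there for $r\ne0$. If $\kappa$ is not real, each open half-axis lies in an unbounded component of $\{\Phi\ne0\}$ and so misses $\overline\Delta$. If $\kappa$ is real, the open half-axes lie in $\{\Phi=0\}$ and contain no saddle point, because $\kappa\notin(0,\kappa_0]$. If $\pa\Delta$ met one of them, it would contain all of it, which is impossible. So $\Re r>0$ on $\overline\Delta\setminus\{0\}$. In the right half-plane $\Phi$ is subharmonic, and the maximum principle shows as in Proposition \ref{prop:conv} that $\Delta$ is a Jordan domain.

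The map $\e^\varphi$ from $\Delta$ to the unit disc is proper and has a single simple zero, so $\Delta$ contains no saddle point. The map $s=1-r^2$ is injective on $\overline\Delta$, and the preimage of $s(\Delta)$ under $s=-a^2\lambda^2$ is a domain $D$ as in Definition \ref{def:adm}. The converse was noted in Section \ref{sec:g0}.
\end{proof}

\begin{lemma}\label{lem:stable}
\begin{enumerate}
\item If $\kappa$ is good and $\pa\Delta$ contains no saddle point, then all nearby values are good. This applies to $\kappa=0$.
\item Let $X\notin\{0\}\cup[X_0,\infty)$, let $\kappa$ be a good root of \eqref{kappa}, and let $\kappa_\tau$ be its continuation when $x$ is replaced by $\tau x$. Then for $\tau>1$ close to $1$ all values near $\kappa_\tau$ are good.
\end{enumerate}
\end{lemma}

\begin{proof}
Near $r=0$ we have $\varphi=-\frac23(1-2N\kappa)r^3+\mathcal O(r^5)$ with $1-2N\kappa\ne0$, and $\Delta$ occupies one of six sectors. Join $0$ to $1$ in $\Delta$ by a path which starts along the bisector of this sector. The inequality $\Phi<0$ on this path (without its initial point) persists for nearby $\kappa$, and so does the condition $0\in\pa\Delta$. It remains to keep $\Delta$ bounded.

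Push the open arcs of $\pa\Delta$ between critical points of $\Phi$ slightly outwards, leaving and entering $r=0$ along the bisectors of the two neighboring sectors. We obtain a closed curve $\Gamma$ around $r=1$ on which $\Phi>0$, except at $0$ and at the saddle points on $\pa\Delta$. If there are no such saddle points, the inequality $\Phi>0$ on $\Gamma\setminus\{0\}$ persists for nearby $\kappa$, and $\Gamma$ confines $\Delta$. For $\kappa=0$ there are no saddle points at all, and $\Phi<0$ for $0<r<1$. Moreover $\pa_\theta\Phi=-\Im r$, so $\Phi>0$ on $|s|=1$, $s\ne1$. Thus $\kappa=0$ is good, and (1) is proved.

In (2), by Lemma \ref{lem:good} and \eqref{radial}, each saddle point on $\pa\Delta$ has a neighborhood in which $\Phi$ is strictly increasing in $\tau$ at fixed $\lambda$. In these neighborhoods keep $\Gamma$ fixed in the coordinate $\lambda$, and elsewhere keep it fixed in the coordinate $r$. Close the small gaps by segments; they lie where $\Phi$ is bounded below by a positive constant. For $\tau>1$ close to $1$ we have $\Phi>0$ on the new curve except at $r=0$, and we conclude as before.
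\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (1) and the statements about corners have been proved. It remains to show that
\begin{equation}\label{goal}
g(x)=0\quad\Longleftrightarrow\quad|x|\ge R(\omega).
\end{equation}
Recall that $\{g=0\}$ is closed and that the parameter $\kappa$ of the admissible function is continuous on it. Fix a ray $0<\omega\le\pi/m$. Along it the roots of \eqref{kappa} are distinct.

By Lemma \ref{lem:good}, the points of the ray at which the principal root is good form a closed set. By Lemma \ref{lem:stable}(1) this set contains all large $x$. If $|x|>R(\omega)$, then $\Phi\neq0$ at all saddle points by Proposition \ref{prop:saddle}. So by Lemma \ref{lem:stable}(1) the set is also open in $|x|>R(\omega)$. Hence $g(x)=0$ for $|x|\ge R(\omega)$.

Conversely, let $g(x)=0$ at a point of the ray. By Lemma \ref{lem:stable}(2) and closedness, $g(\tau x)=0$ for all $\tau\ge1$. The good root is principal for large $\tau$, by uniqueness of $V$, and hence for all $\tau\ge1$, by continuity. If $H(x)$ were negative, then by Proposition \ref{prop:saddle} we would have $\Phi<0$ on the whole ray through $s_1$, and $\Delta$ would be unbounded. So $H(x)\geq0$, that is, $|x|\ge R(\omega)$.

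By symmetry, \eqref{goal} now holds whenever $X\notin[0,\infty)$. For $X\ge X_0$ it follows by closedness, and we saw that $g(0)=N$. Finally, suppose $g(x)=0$ with $0<X<X_0$. Then Lemma \ref{lem:stable}(2) gives a nonempty open set inside $\{|x|<R(\omega)\}$ on which $g=0$. Such a set contains points with $X\notin[0,\infty)$, which is a contradiction.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:ineq}}\label{app}

Differentiating the right hand side of \eqref{ode} gives
\[
\rho\,\pa_\rho\Psi-\im\,\pa_\theta\Psi=\frac{1-\beta s}r=\frac{1-\beta}r+\beta r .
\]
For $0<\theta<\pi$ write $r=\xi-\im\eta$ with $\xi,\eta>0$, and put $d=|r|^2=|1-s|$. The numbers $1,\rho,d$ are the sides of a nondegenerate triangle, and
\begin{equation}\label{ids}
\begin{gathered}
\frac sr=\frac{\xi(1-d)+\im\eta(1+d)}d,\qquad\tan\frac\theta2=\frac{2\xi\eta}{\rho+\Re s},\qquad2\Re s=1+\rho^2-d^2,\\
4\xi^2=(1+d)^2-\rho^2,\qquad4\eta^2=\rho^2-(1-d)^2 .
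\end{gathered}
\end{equation}

{\bf The radial derivative.} Let first $\pi\le\theta<2\pi$. Then $r$ and $1-\beta$ lie in the closed first quadrant and $\beta$ in the closed fourth quadrant, with $\Re r>0$ and $\Re\beta>0$. So $\Re((1-\beta)/r)\ge0$ and $\Re(\beta r)>0$.

Let now $2\delta<\theta<\pi$. By \eqref{beta}, $\beta$ lies in the triangle with vertices $0$, $1$ and $1-\im\tan(\theta/2)$. The expression $\Re((1-\beta s)/r)$ is affine in $\beta$, so it suffices to check the vertices. At the first two it equals $\xi/d$ and $\xi$. At the third, by \eqref{ids}, it equals
\[
\xi-\tan\frac\theta2\cdot\frac{\eta(1+d)}d=\frac{\xi\,\big(1-(\rho-d)^2\big)}{2d\,(\rho+\Re s)}>0 .
\]

{\bf The angular derivative.} Write $\beta=\beta_1-\im\beta_2$, so that $0<\beta_1\le1$ and $\beta_2\ge0$. By \eqref{ids},
\begin{equation}\label{ang}
d\cdot\pa_\theta\Psi=\eta\big(\beta_1(1+d)-1\big)-\beta_2\xi(1-d).
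\end{equation}
Put $L=2/(1+d+\rho)$, so that $1/(1+d)<L<1$. We have
\[
\ln\left|\frac{1+r}{1-r}\right|=\operatorname{artanh}\frac{2\xi}{1+d}=2\operatorname{artanh}(\xi L)\ge2\xi L .
\]
Hence $\Psi\ge0$ implies $\beta_2\eta\le(\beta_1-L)\xi$, and in particular $\beta_1\in[L,1]$. If $d\ge1$, then \eqref{ang} is positive because $\beta_1(1+d)>1$. If $d<1$, then \eqref{ang} is at least
\[
\eta\big(\beta_1(1+d)-1\big)-(\beta_1-L)(1-d)\frac{\xi^2}\eta .
\]
This is affine in $\beta_1$ and positive at $\beta_1=L$. By the triangle inequalities and \eqref{ids},
\[
(1-L)(1-d)\le\frac{\rho+d-1}2\cdot\frac{\rho+1-d}2=\eta^2 ,
\]
so at $\beta_1=1$ it is at least $\eta d-\eta\xi^2=\eta^3>0$. This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AM} M. Adler, J. Moser, On a class of polynomials connected with the Korteweg-de Vries equation, {\it Comm. Math. Phys.} {\bf 61} (1978), 1--30.

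\bibitem{BBB} F. Balogh, M. Bertola, T. Bothner, Hankel determinant approach to generalized Vorob'ev-Yablonski polynomials and their roots, {\it Constr. Approx.} {\bf 44} (2016), 417--453. Numbering refers to arXiv:1504.00440.

\bibitem{BR} T. Bergkvist, H. Rullg\aa rd, On polynomial eigenfunctions for a class of differential operators, {\it Math. Res. Lett.} {\bf 9} (2002), 153--171.

\bibitem{B} M. Bertola, Boutroux curves with external field: equilibrium measures without a minimization problem, arXiv:0705.3062.

\bibitem{BB} M. Bertola, T. Bothner, Zeros of large degree Vorob'ev-Yablonski polynomials via a Hankel determinant identity, {\it Int. Math. Res. Not.} (2015); arXiv:1401.1408.

\bibitem{BM1} R. Buckingham, P. Miller, Large-degree asymptotics of rational Painlev\'e-II functions: noncritical behaviour, {\it Nonlinearity} {\bf 27} (2014); arXiv:1310.2276.

\bibitem{BM2} R. Buckingham, P. Miller, Large-degree asymptotics of rational Painlev\'e-II functions: critical behaviour, {\it Nonlinearity} {\bf 28} (2015); arXiv:1406.0826.

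\bibitem{CM} P. Clarkson, E. Mansfield, The second Painlev\'e equation, its hierarchy and associated special polynomials, {\it Nonlinearity} {\bf 16} (2003), R1--R26.

\bibitem{CTV} M. Conti, S. Terracini, G. Verzini, A variational problem for the spatial segregation of reaction-diffusion systems, {\it Indiana Univ. Math. J.} {\bf 54} (2005), 779--815.

\bibitem{DK} M. Demina, N. Kudryashov, The Yablonskii-Vorob'ev polynomials for the second Painlev\'e hierarchy, arXiv:nlin/0605018.

\bibitem{ES} A. Eremenko, M. Sodin, Distribution of values of meromorphic functions and meromorphic curves from the standpoint of potential theory, {\it St. Petersburg Math. J.} {\bf 3} (1992), 109--136.

\bibitem{GS} M. Gromov, R. Schoen, Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one, {\it Publ. Math. IH\'ES} {\bf 76} (1992), 165--246.

\bibitem{GW} S. Gupta, M. Wolf, Quadratic differentials, half-plane structures, and harmonic maps to graphs, arXiv:1505.02939.

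\bibitem{H} L. H\"ormander, {\it Notions of Convexity}, Birkh\"auser, Boston, 1994.

\bibitem{St} E. Stein, {\it Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{WZ} C. Wu, G. Zhang, Zeros of the generalized Wronskian-Hermite polynomials, arXiv:2607.29027.

\end{thebibliography}

\end{document}
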